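\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathsf x}
\newcommand{\D}{\mathsf D}
\newcommand{\Q}{\mathsf Q}
\newcommand{\lik}{\mathsf l}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Minimax deconvolution for a hidden multidimensional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to logarithmic factors, the minimax rate for estimating the invariant density of a multidimensional diffusion at a point, from high-frequency observations with additive noise. The drift and the diffusion matrix are unknown. The noise laws covered include the Laplace, Gamma, exponential, uniform and Gaussian laws. When the noise density has a singularity, the classical deconvolution rate and the pre-averaging rate can both be improved by a power of the sample size. The optimal estimator tracks the hidden path and deconvolves only while the path is near the point of interest. The optimal exponent is not determined by the modulus of the characteristic function of the noise. The matching lower bound combines a comparison of channels with a cancellation argument on Brownian excursions.
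\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $X$ be a stationary solution in $\R^d$ of
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,
\end{equation}
with unknown coefficients and invariant density $\mu$. The data are
\begin{equation}\label{eq:obs}
Y_i=X_{i\Delta}+\tau\xi_i,\qquad i=0,\dots,n.
\end{equation}
The coordinates of the $\xi_i$ are i.i.d.\ with a known density $f$ and are independent of $X$. The step $\Delta$ and the noise level $\tau$ are known and may depend on $n$. We put $T=n\Delta$. The problem is to estimate $\mu$ at a point, in mean square, when $\mu$ has H\"older regularity $\alpha$.

Two methods are available. The first ignores time and deconvolves. If $|\hat f(\omega)|$ decays like $|\omega|^{-\gamma}$ and $\tau=1$, its rate is
\begin{equation}\label{eq:fan}
n^{-2\alpha/(2\alpha+(2\gamma+1)d)},
\end{equation}
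which is optimal for independent signals \cite{CH,Fan,CL}. The second averages consecutive observations. For Gaussian noise and $\sigma=I_d$, Maillet and Szymanski \cite{MS} showed that the noise then adds at most
\begin{equation}\label{eq:ms}
(\tau^2\Delta)^{\alpha/2}
\end{equation}
to the noise-free risk. We find the best rate that any method can reach. In general it is given by neither \eqref{eq:fan} nor \eqref{eq:ms}.

\subsection{Motivation and related work}
Without noise the problem is well understood. For a continuously observed path the minimax risk is $T^{-1}+T^{-2\alpha/(2\alpha+d-2)}$, up to a logarithm when $d=2$ \cite{DR,AG1}. Discrete sampling is studied in \cite{AG2}.

Deconvolution of dependent signals has mostly been studied at a fixed sampling step. There the aim is to recover the rates of the independent case \cite{CDT}, or to estimate a transition density \cite{La}. Errors whose characteristic function vanishes, such as uniform errors, need special constructions \cite{BG}.

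For noisy high-frequency data the standard tool is pre-averaging \cite{JLMPV}. It was applied to the drift in \cite{Sch} and to the invariant density in \cite{MS}. The latter paper is the closest to ours. It proves upper bounds, and it discusses non-Gaussian noise as a question of robustness. It leaves open whether \eqref{eq:ms} is optimal and how the optimal rate depends on the noise law.

In volatility estimation the rate is $n^{-1/4}$ for Gaussian noise \cite{GJ} and $n^{-1/3}$ for one-sided noise \cite{BJR}. These rates reflect the accuracy with which the path can be tracked, which is governed by the theory of singular location models \cite{IH}. The tracking accuracy is only one ingredient of our rate, because $\mu$ can be resolved at scales polynomially finer than the path. This happens even for Laplace noise, whose Fisher information is finite.

\subsection{Contributions}
\begin{itemize}
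\item \textbf{The minimax rate.} Theorem~\ref{th:main} gives matching upper and lower bounds, up to logarithms, in every dimension. For $d=1$, the new rate is \eqref{eq:fan} with $n$ divided by the probability that the noise falls within the tracking accuracy of its singularity. For $d\ge2$ a further regime appears, in which one gains by combining coordinates observed at different times. For smooth noise the theorem shows that \eqref{eq:ms} is optimal.

\item \textbf{Dependence on more than Fourier decay.} The Laplace and Gamma$(2)$ laws both satisfy $|\hat f(\omega)|=(1+\omega^2)^{-1}$, and they allow the same tracking accuracy. Their minimax exponents nevertheless differ.

\item \textbf{Gated deconvolution.} An observation made while $X$ is far from the point of interest adds variance to a deconvolution estimator and adds no signal. We detect such observations from their neighbours and discard them. The noise then has to be inverted only locally, which also covers uniform errors. As in \cite{MS}, the bias is reduced by Richardson extrapolation.

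\item \textbf{A lower bound method.} We replace the noise by a more informative channel which is silent most of the time. The comparison is in the less noisy order of \cite{KM}, in the $\chi^2$ form of \cite{MP}; this order is known to tensorize \cite{PW}. We then show that an oscillating perturbation of the drift can be detected only at a small set of times. As in \cite{BJR}, part of the hidden path is revealed in order to split the experiment into blocks.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec:model} states the assumptions. Section~\ref{sec:structure} contains the results on the hidden process and on the noise that underlie both bounds. The estimators are built in Section~\ref{sec:est}. The lower bound and the main theorem are in Section~\ref{sec:rates}, and Section~\ref{sec:remarks} gives examples. The proofs are in the appendices.

\section{Statistical and probabilistic framework}\label{sec:model}

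\subsection{Notation}
We write $|x|=\max_j|x^j|$, $Q_a=\{x\in\R^d:|x|\le a\}$, $L=\log n$ and $J=\lceil\alpha\rceil$. The $C^a$ norm controls the derivatives of order less than $a$, together with the H\"older seminorm of exponent $a-\lceil a\rceil+1$ of the highest ones.

Constants $c,C$ depend only on $d,\alpha,f$, on the parameters $\mathcal L,\eta$ below, and on an exponent $q$ when one appears. We write $A\lesssim B$ for $A\le CB$ and $A\lessapprox B$ for $A\le L^CB$. The two-sided versions are $\asymp$ and $\approx$. A quantity is \emph{negligible} if it is $O(n^{-q})$ for every $q$. All statements are for $n$ large enough.

\subsection{The diffusion model}
The point of interest is the origin.

\begin{definition}[Model class]
For $\alpha\ge2$ and $\mathcal L\ge1$, let $\Sigma=\Sigma(\alpha,\mathcal L)$ be the set of pairs $(b,\sigma)$ of $\mathcal L$-Lipschitz functions such that
\[
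\mathcal L^{-1}I_d\le\sigma\sigma^\top\le\mathcal LI_d,\qquad \langle b(x),x\rangle\le\mathcal L-|x|/\mathcal L,
\]
and such that $\|b\|_{C^{\alpha-1}(Q_1)}$, $\|\sigma\|_{C^\alpha(Q_1)}$ and $\|\mu\|_{C^\alpha(Q_1)}$ are at most $\mathcal L$.
\end{definition}

Reversibility is not assumed. We take $\mathcal L$ larger than a constant depending on $d$ and $\alpha$, so that $\Sigma$ contains the hypotheses used in the lower bound.

\subsection{The statistical model}
For a fixed $\eta>0$ we assume
\begin{equation}\label{eq:regime}
T\ge1,\qquad n^\eta\Delta\le\tau^2\le1.
\end{equation}
Thus the noise dominates the increments of $X$. The main example is $\tau=1$ and $\Delta=n^{-\theta}$ with $0<\theta<1$. The minimax risk is
\[
\mathfrak R_n=\inf_{\hat\mu}\sup_{(b,\sigma)\in\Sigma}\E|\hat\mu-\mu(0)|^2 .
\]

\begin{assumption}[Tails]\label{as:tails}
The density $f$ is bounded and has moments of all orders. There are $y_0,\eps_0>0$ such that $f$ is smooth and positive within distance $\eps_0$ of the possibly empty set $\mathcal T=\{|y|>y_0:f(y)>0\}$, and
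\[
\int_{\mathcal T}\frac{\sup_{|u|\le\eps_0}|f^{(k)}(y-u)|^2}{\inf_{|u|\le\eps_0}f(y-u)}\,dy<\infty\qquad\text{for all }k\ge1.
\]
\end{assumption}

\begin{assumption}[Singularity]\label{as:type}
One of the following holds, with $\gamma\ge1$.
\begin{itemize}
\item \emph{Cusp type.} $f$ is bounded away from zero on compact sets and $|\hat f(\omega)|\asymp(1+|\omega|)^{-\gamma}$. We put $\nu=1$.
\item \emph{Edge type.} $f(y)=y^{\gamma-1}a(y)\1_{y>0}$ or $f(y)=(y(1-y))^{\gamma-1}a(y)\1_{0<y<1}$, where $a$ is positive and real analytic on the closed support. We put $\nu=\gamma$.
\item \emph{Smooth type.} $f$ is bounded away from zero on compact sets and $\hat f$ decays faster than any power. We put $\gamma=\infty$ and $\nu=1$.
\end{itemize}
\end{assumption}

The Laplace law ($\gamma=2$) and the laws proportional to $e^{-|y|^p}$ with $0<p<2$ ($\gamma=1+p$) are of cusp type. The uniform and exponential laws ($\gamma=1$), and the Gamma$(\gamma)$ and Beta$(\gamma,\gamma)$ laws, are of edge type. The Gaussian law is of smooth type. Both assumptions and \eqref{eq:regime} are in force throughout.

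Define
\begin{equation}\label{eq:r}
\kappa=\min(2,2\gamma-\nu),\qquad r=\tau(\Delta/\tau^2)^{1/(2+\kappa)},\qquad \bar r=(\tau^2\Delta)^{1/4}.
\end{equation}
The number $r$ is the tracking accuracy. Indeed, the path moves by $r$ during $r^2/\Delta=(\tau/r)^\kappa$ observations, and about that many observations are needed to locate it to within $r$. The number $\bar r$ is the resolution of pre-averaging. We have $\sqrt\Delta\le r\le\bar r\le\tau n^{-\eta/4}$, and $r=\bar r$ when $\kappa=2$.

\section{Structure of the hidden process and of the noise}\label{sec:structure}

\subsection{Short-time functionals of the path}
Let $\|\cdot\|$ denote the supremum norm on $C([0,1];\R^d)$ and the associated operator norms. A \emph{path kernel} is a $J$ times continuously differentiable function $\Phi$ on this space such that, for every path $\x$ and every $q$,
\begin{equation}\label{eq:kernel}
\int_{\R^d}\Phi(z+\x)\,dz=1,\qquad \max_{0\le k\le J}\|D^k\Phi(\x)\|\le C_q\big(1+(|\x_0|-\|\x-\x_0\|)_+\big)^{-q}.
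\end{equation}
We put $\Phi_h(t)=h^{-d}\Phi\big((X_{t+h^2s}/h)_{s\le1}\big)$.

\begin{proposition}\label{prop:path}
Let $\Phi$ be a path kernel and $h\le c$. Then $\E|\Phi_h(0)|\lesssim1$, and there are numbers $c_k$ not depending on $h$ such that
\[
\E\Phi_h(0)=\mu(0)+\sum_{1\le k<\alpha}c_kh^k+O(h^\alpha).
\]
Moreover, for $h^2\le\ell\le1$ and $N\ge1$,
\[
\Var\Big(\frac1N\sum_{l<N}\Phi_h(l\ell)\Big)\lesssim\log(1/h)\Big(\frac1{Nh^d}+\frac1{N\ell}\Big).
\]
The bounds are uniform over $\Sigma$ and depend on $\Phi$ only through the $C_q$.
\end{proposition}

For block averages and $\sigma=I_d$, an expansion of this kind was obtained in \cite{MS}.

\subsection{Local inversion and tracking}
Fix a smooth probability density $K$ supported in $[-1,1]$. In the next two lemmas the noise variables are scalar, and $\eps_1>0$ is a small constant.

\begin{lemma}[Local inversion]\label{lem:inv}
Let $f$ be of cusp or edge type. For $0<s\le\eps_1$ there is a function $D_s$ with $\|D_s\|_\infty\lesssim s^{-\gamma}$ such that, whenever $s\le\eps\le\eps_1$ and $|u|\le\eps$,
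\[
\E D_s(u+\xi)=K(u/s),\qquad \E D_s(u+\xi)^2\lesssim s^{1-2\gamma}\eps^{\nu-1}.
\]
\end{lemma}

\begin{lemma}[Gate]\label{lem:gate}
For $\eps\le\eps_1$ and $M\ge L^2\eps^{-\kappa}$ there is a test $\Psi:\R^M\to\{0,1\}$ with the following property. For any numbers $u_1,\dots,u_M$, except with negligible probability, $\Psi((u_i+\xi_i)_i)$ equals $1$ if all $|u_i|\le\eps$, and equals $0$ if all $u_i\ge3\eps$ or all $u_i\le-3\eps$.
\end{lemma}

\subsection{A more informative channel}\label{sec:channel}
A \emph{channel} maps an input $u\in[-2,2]$ to a random output $o$, with likelihood $\lik_o(u)$ relative to a measure $do$. Let $\Q$ be a probability measure on $[-2,2]$. Let $\D$ be a signed measure of total mass zero with a bounded density relative to $\Q$. Put
\[
\chi(\D,\Q)=\int\frac{\langle\D,\lik_o\rangle^2}{\langle\Q,\lik_o\rangle}\,do .
\]
One channel \emph{dominates} another if its $\chi(\D,\Q)$ is at least as large for all such pairs.

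Let $\gamma<\infty$, $\eps=r/\tau$ and $k_0=\lceil\gamma\rceil$, and let $C_0$ be a large constant. The \emph{question channel} draws at most one question, independently of $u$, and outputs the question together with a random answer.
\begin{itemize}
\item With probability $C_0L\eps^\kappa$ it asks a \emph{polynomial question}. It draws $k$ uniformly in $\{1,\dots,k_0\}$. The answer is a sign $\pm1$ with mean $\frac12(u/2)^k$.
\item With probability $C_0\eps^{2\gamma-\nu}$ it asks a \emph{Fourier question}. It draws $\omega\in\R$ with density proportional to $(1+|\omega|)^{-2\gamma}$, and $g$ uniformly in $\{\cos,\sin\}$. The answer is a sign with mean $\frac12g(\omega u)$.
\item For noise of edge type and for each finite endpoint $e$ of the support, it asks an \emph{edge question} with probability $C_0\eps^\gamma$. The answer is a number $y\in[-4,4]$ with sub-probability density $\eps f(e+\eps(y-u))/(C_0\eps^\gamma)$, and is the symbol $*$ otherwise. For large $C_0$, the answer $*$ has probability at least $1/2$.
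\end{itemize}
The total probability of a question is $O(L\eps^\kappa)$.

\begin{proposition}\label{prop:channel}
For large $C_0$, the question channel dominates the channel $u\mapsto\eps u+\xi$. In the cusp case only the upper bound on $|\hat f|$ is needed.
\end{proposition}

\section{Estimation of the invariant density}\label{sec:est}

\subsection{Construction of the estimators}
Fix a bandwidth $h$ and put
\[
m=\lceil h^2/(2\Delta)\rceil,\qquad p=2J^2m,\qquad \ell=p\Delta,\qquad N=\lfloor n/(2p)\rfloor.
\]
Let $a_1,\dots,a_J$ be the Richardson weights, defined by $\sum_ka_kk^i=\1_{i=0}$ for $0\le i<J$. At scale $kh$, block $l$ uses the observations with the even indices $lp+2k^2i$, $0\le i<m$.

\medskip\noindent\textbf{Gated deconvolution, for $h<\bar r$.}
Put $R=L^3(r\vee h)$. Take the test of Lemma~\ref{lem:gate} with $\eps=R/\tau$ and $M=\lceil L^2\eps^{-\kappa}\rceil$. The gate of block $l$ uses only odd indices:
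\[
\Psi_l=\prod_{j=1}^d\Psi\big((Y^j_{lp+2i+1}/\tau)_{0\le i<M}\big).
\]
The estimator is
\begin{equation}\label{eq:gated}
\hat\mu_h=\frac1N\sum_{l<N}\Psi_l\sum_{k=1}^J\frac{a_k}{(kh)^d}\prod_{j=1}^d\Big(\frac1m\sum_{i<m}D_{kh/\tau}\big(Y^j_{lp+2k^2i}/\tau\big)\Big).
\end{equation}
Each coordinate is averaged before the product is taken. This divides the leading noise term of a block by $m^d$ rather than by $m$.

\medskip\noindent\textbf{Pre-averaging, for $h\ge\bar r$.}
Here we use a variant of the estimator of \cite{MS} that does not need Gaussian noise. Let $\bar Y_{l,k}=m^{-1}\sum_{i<m}(Y_{lp+2k^2i}-\tau\E\xi_0)$. Let $\zeta_1,\dots,\zeta_J$ be independent copies of $\tau(mh)^{-1}\sum_{i<m}(\xi^1_i-\E\xi_0^1)$, and put $K_k(u)=\E K(u+\sum_{k'\ne k}\zeta_{k'}/k')$. This choice makes the total smoothing the same at every scale. The estimator is
\begin{equation}\label{eq:preav}
\hat\mu_h=\frac1N\sum_{l<N}\sum_{k=1}^J\frac{a_k}{(kh)^d}\prod_{j=1}^dK_k\big(\bar Y^j_{l,k}/(kh)\big).
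\end{equation}

\subsection{Properties of the estimators}
For $\gamma<\infty$ define
\begin{equation}\label{eq:V}
m_h=\max(1,h^2/\Delta),\qquad \Lambda(h)=\frac1{m_h}\Big(\frac r\tau\Big)^\nu\Big(\frac\tau h\Big)^{2\gamma},\qquad V(h)=\frac{m_h}{nh^d}\Lambda(h)^d .
\end{equation}
Since $\Lambda(r)=(\tau/r)^{2\gamma-\nu-\kappa}\ge1$, we have $\Lambda(h)\ge(r/h)^{2\gamma}$ for $h\le r$.

\begin{proposition}\label{prop:upper}
Let $1/n\le h\le c$, with $h\ge r$ if $f$ is of smooth type. Uniformly over $\Sigma$,
\[
\E|\hat\mu_h-\mu(0)|^2\lessapprox h^{2\alpha}+\frac1T+\begin{cases}h^{2-d}/T&\text{if }h\ge r,\\ V(h)&\text{if }h<r.\end{cases}
\]
\end{proposition}

\section{Lower bounds and minimax rates}\label{sec:rates}

The next result shows that no estimator can improve on the variance $V(h)$.

\begin{proposition}\label{prop:lower}
Let $f$ be of cusp or edge type. There is a constant $C_1$ such that $\mathfrak R_n\gtrsim h^{2\alpha}$ whenever
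\[
1/n\le h\le rL^{-5}\qquad\text{and}\qquad h^{2\alpha}\le L^{-C_1}V(h).
\]
In the cusp case only the upper bound on $|\hat f|$ is needed.
\end{proposition}

Put $\Theta=r^\nu\tau^{2\gamma-\nu}$ and
\[
h_0=T^{-\frac1{2\alpha+d-2}},\qquad h_1=\Big(\frac{\Theta^d}n\Big)^{\frac1{2\alpha+(2\gamma+1)d}},\qquad h_2=\Big(\frac{\Theta^d\Delta^{d-1}}n\Big)^{\frac1{2\alpha+(2\gamma+3)d-2}} .
\]
For smooth noise put $h_1=h_2=\infty$. Let $h_*=\max\{h_0,\min(r,h_1,h_2)\}$.

\begin{theorem}[Minimax rate]\label{th:main}
Let $d\ge1$ and $\alpha\ge2$, and let $f$ satisfy Assumptions~\ref{as:tails} and~\ref{as:type}. Uniformly over $(\Delta,\tau)$ satisfying \eqref{eq:regime},
\[
\mathfrak R_n\approx\frac1T+T^{-\frac{2\alpha}{2\alpha+d-2}}+\min(r,h_1,h_2)^{2\alpha}.
\]
For $T\ge L$ the rate is attained by $\hat\mu_{h_*}$. The lower bound already holds over the subclass $\Sigma_{\rm rev}$ on which $\sigma=I_d$ and $b$ is a gradient.
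\end{theorem}

\begin{corollary}[Drift estimation]\label{cor:drift}
For $d\ge2$, $\ \inf_{\hat b}\sup_{\Sigma_{\rm rev}}\E|\hat b-b(0)|^2\approx h_*^{2\alpha-2}$.
\end{corollary}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{Fixed noise in dimension one}
For $d=1$ and $\tau=1$, the minimax risk is, up to logarithms, $1/T$ plus the term in the last column.
\[
\begin{array}{l|ccc|c}
\text{noise}&\gamma&\nu&r&\text{additional risk}\\\hline
\text{Gaussian}&\infty&1&\Delta^{1/4}&\Delta^{\alpha/2}\\
\text{Laplace}&2&1&\Delta^{1/4}&(\Delta^{1/4}/n)^{2\alpha/(2\alpha+5)}\\
\text{Gamma}(2)&2&2&\Delta^{1/4}&(\Delta^{1/2}/n)^{2\alpha/(2\alpha+5)}\\
\text{uniform, exponential}&1&1&\Delta^{1/3}&(\Delta^{1/3}/n)^{2\alpha/(2\alpha+3)}
\end{array}
\]
In the last three rows the minimum with $r$ has been dropped. This is allowed because $r\le h_1$ implies $h_1^{2\alpha}=T^{-1}r^{\nu+2+\kappa}h_1^{-2\gamma-1}\le1/T$ for these laws.

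For example, take $\alpha=2$ and $\Delta=n^{-4/9}$. For $\gamma=2$, both \eqref{eq:fan} and \eqref{eq:ms} equal $n^{-36/81}$. The minimax rate is $n^{-40/81}$ for Laplace noise and $n^{-44/81}$ for Gamma$(2)$ noise.

\subsection*{Higher dimensions}
For $d\ge2$ we have $h_2<h_1$ exactly when $h_1>\sqrt\Delta$. The path then stays within one bandwidth for many observations, and the coordinatewise averaging in \eqref{eq:gated} improves the exponent.

For $h\le r$ we have $V(h)\ge(r/h)^{2\gamma d}h^{2-d}/T$. Hence, for $d\ge2$, the noise-free rate is retained up to logarithms if and only if $r\lessapprox h_0$, that is,
\[
\tau^\kappa\Delta\lessapprox T^{-(2+\kappa)/(2\alpha+d-2)} .
\]

\subsection*{Scope}
The powers of $\log n$ are not identified. The smoothness is isotropic and known, and the noise law is known. The anisotropic classes, the small noise regime and the adaptive bandwidth choice considered in \cite{MS} are not treated here.

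\appendix

\section{Proof of Proposition~\ref{prop:path}}

\subsection{Standard estimates}
By \cite[Theorem 1.2]{MPZ}, for $t\le1$ the transition density $p_t(z,\cdot)$ is bounded above and below by multiples of Gaussian densities. These have variance of order $t$ and are centred at the flow of $b$ started from $z$. The constants are uniform over $\Sigma$. With the Chapman--Kolmogorov equation this gives
\begin{equation}\label{eq:heat}
p_t(z,z')\lesssim(t\wedge1)^{-d/2},\qquad \mu\lesssim1.
\end{equation}
For small $a$, $\exp(a\sqrt{1+\langle x,x\rangle})$ is a Lyapunov function. The lower Gaussian bound gives a minorization on compact sets. By Harris' theorem \cite[Chapters 15--16]{MT}, $\int e^{c|z|}\mu(z)\,dz\lesssim1$, and the $\beta$-mixing coefficient at lag $t$ is $O(e^{-ct})$. The lower bound also gives $\mu(0)\gtrsim1$.

By Gronwall's lemma and the exponential martingale inequality, for $t\le1$,
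\begin{equation}\label{eq:osc}
\sup_{s\le t}|X_s-X_0|\lesssim t(1+|X_0|)+\sqrt t\,Z,\qquad\text{where }\PP(Z>z\mid X_0)\lesssim e^{-cz^2}.
\end{equation}
So if $X_0=hz$ and $h$ is small, the path $\x=X_{h^2\cdot}/h$ satisfies $\|\x-z\|\le|z|/2+C(1+Z)$. Then \eqref{eq:kernel} gives
\begin{equation}\label{eq:decay}
\E_{hz}\Phi(\x)^2\lesssim(1+|z|)^{-q}\qquad\text{for every }q.
\end{equation}
Hence $\int\E_z|\Phi_h(0)|\,dz\lesssim1$, $\E|\Phi_h(0)|\lesssim1$ and $\E\Phi_h(0)^2\lesssim h^{-d}$.

\subsection{The variance}
The covariances at lags $0$ and $1$ are $O(h^{-d})$. At lag $l\ge2$, the Markov property, \eqref{eq:heat} and the bounds above give $O\big((((l-1)\ell)\wedge1)^{-d/2}\big)$. Mixing gives $O(h^{-2d}e^{-c(l-1)\ell})$. Use the first bound for $l\ell\le C\log(1/h)$ and the second beyond. The sum over all lags is $O\big((h^{-d}+\ell^{-d/2}+\ell^{-1})\log(1/h)\big)$, and $\ell^{-d/2}\le h^{-d}$.

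\subsection{The expansion}
Multiply $b,\sigma,\mu$ by a smooth cutoff that equals $1$ on $Q_{1/2}$ and is supported inside $Q_1$. Call the results $\tilde b,\tilde\sigma,\tilde\mu$. The bound \eqref{eq:decay} also holds for the coefficients $\tilde b,\tilde\sigma$. So for both equations, starting points outside $Q_{1/4}$ contribute $O(h^\alpha)$. From $Q_{1/4}$, the two solutions agree up to time $h^2$ except with probability $O(e^{-c/h^2})$. Thus
\[
\E\Phi_h(0)=\int\tilde\mu(hz)\,\E\Phi(\x^h)\,dz+O(h^\alpha),\qquad \x^h_s=z+\int_0^s\tilde\sigma(h\x^h_t)\,dW_t+h\int_0^s\tilde b(h\x^h_t)\,dt .
\]

Say that a process has an \emph{expansion of order $a$} if it equals $\sum_{0\le k<a}h^kU_k+h^aR_h$ with adapted terms satisfying two conditions. The $U_k$ do not depend on $h$. Every moment of $\|U_k\|$ and $\|R_h\|$ is bounded by a polynomial in $|z|$, uniformly in $h$. This property is preserved by sums, products, and Lebesgue and It\^o integration.

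The process $\x^h$ has an expansion of order $0$. Suppose it has one of order $a$. Taylor's formula at the origin shows that $\tilde\sigma(h\x^h)$ and $h\tilde b(h\x^h)$ have expansions of order $\min(a+1,\alpha)$, and then so does $\x^h$. By induction $\x^h$ has an expansion of order $\alpha$. Its leading term is $\x^0=z+\sigma(0)W$.

Now expand $\Phi$ around $\x^0$ to order $J-1$, and $\tilde\mu$ around $0$. The moments of $\|\x^h-z\|$ and $\|\x^0-z\|$ are bounded uniformly in $z$ and $h$. By \eqref{eq:kernel}, the derivatives of $\Phi$ on the segment from $\x^0$ to $\x^h$ therefore have moments that decay faster than any power of $|z|$. So every coefficient and the remainder can be integrated in $z$. The constant term is $\mu(0)\,\E\int\Phi(z+\sigma(0)W)\,dz=\mu(0)$. \qed

\section{Proofs of the results on the noise}

\subsection{Proof of Lemma~\ref{lem:inv}}
For cusp noise take the usual deconvolution kernel
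\[
D_s(y)=\frac1{2\pi}\int e^{i\omega y}\frac{s\hat K(s\omega)}{\E e^{i\omega\xi}}\,d\omega,\qquad \hat K(\omega)=\int e^{-i\omega u}K(u)\,du .
\]
It satisfies $\|D_s\|_\infty\lesssim s^{-\gamma}$ and $\|D_s\|_2^2\lesssim s^{1-2\gamma}$. As $f$ is bounded, both claims follow. In this case they hold for all $u\in\R$ and for any smooth compactly supported $K$.

For edge noise we use a Volterra resolvent, as in \cite{JM}. Let $e_a(y)=y^{a-1}\1_{y>0}/\Gamma(a)$, so that $e_a*e_{a'}=e_{a+a'}$. Near $0$, write $f(y)=\sum_{k\ge0}f_ky^{\gamma-1+k}$ with $f_0>0$. Then, on $[0,2\eps_1]$,
\[
f=c_f\,e_\gamma*(\delta_0+g),\qquad c_f=f_0\Gamma(\gamma),\qquad g=c_f^{-1}\1_{[0,2\eps_1]}\sum_{k\ge1}f_k\Gamma(\gamma+k)e_k .
\]
For small $\eps_1$ we have $\|g\|_1\le1/2$. So $\varrho=\sum_{k\ge0}(-g)^{*k}$ is a finite signed measure on $[0,\infty)$, and $\varrho*f=c_fe_\gamma$ on $[0,2\eps_1]$.

Let $k_1=\lfloor\gamma\rfloor+1$ and $K_\gamma(u)=(-1)^{k_1}\int e_{k_1-\gamma}(y)K^{(k_1)}(u+y)\,dy$. This function vanishes for $u>1$ and is $O((1+|u|)^{-\gamma-1})$. It satisfies $\int K_\gamma(u+y)e_\gamma(y)\,dy=K(u)$. Put
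\[
D_s(z)=c_f^{-1}s^{-\gamma}\int K_\gamma\big((z+y)/s\big)\,\varrho(dy).
\]
Again $\|D_s\|_\infty\lesssim s^{-\gamma}$ and $\|D_s\|_2^2\lesssim s^{1-2\gamma}$. Since $D_s$ vanishes on $(s,\infty)$, only values $\xi\le2\eps$ matter when $|u|\le\eps$. The identity for $\varrho*f$ gives the mean. The bound $f\lesssim\eps^{\gamma-1}$ on $[0,2\eps]$ gives the second moment. \qed

\subsection{Proof of Lemma~\ref{lem:gate}}
If $\kappa=2$, choose a point $y_*$ near which $f$ is bounded below. By Hoeffding's inequality, the corresponding empirical quantile of the $\xi_i$ is within $\eps/2$ of $y_*$, except with probability $Ce^{-cM\eps^2}$. For edge noise with $\kappa=\gamma$, the sample minimum is within $\eps/2$ of $y_*=0$, except with probability $e^{-cM\eps^\gamma}$. In both cases, the same order statistic of the $u_i+\xi_i$, minus $y_*$, then lies in $[\min u_i-\eps/2,\max u_i+\eps/2]$. Put $\Psi=1$ when its absolute value is at most $2\eps$.

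It remains to treat cusp noise with $\kappa=2\gamma-1$. Build $D_\eps$ from a smooth function that equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. Put $\Psi=1$ when the average of the $D_\eps(u_i+\xi_i)$ is at least $1/2$. The terms have variance $O(\eps^{-\kappa})$ and are bounded by $C\eps^{-\gamma}\le C\eps^{-\kappa}$. Bernstein's inequality bounds the error probability by $e^{-cM\eps^\kappa}$. \qed

\subsection{Proof of Proposition~\ref{prop:channel}}
Put
\[
\mathsf P^2=\sum_{k=1}^{k_0}\langle\D,u^k\rangle^2,\qquad \mathsf F^2=\int|\hat\D(\omega)|^2(1+|\omega|)^{-2\gamma}d\omega .
\]
A sign with mean $g(u)$ has $\chi(\D,\Q)\ge\langle\D,g\rangle^2$. So the polynomial and Fourier questions contribute at least $cC_0$ times
\begin{equation}\label{eq:budget}
L\eps^\kappa\mathsf P^2+\eps^{2\gamma-\nu}\mathsf F^2 .
\end{equation}
By the change of variable $z=e+\eps y$, the numerical answers to edge questions contribute exactly as much as the outputs $z=\eps u+\xi$ within $4\eps$ of an endpoint. It suffices to bound the contribution of all other outputs $z$ by a constant times \eqref{eq:budget}.

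For $g\in C^{k_0}([-3,3])$ we have
\begin{equation}\label{eq:taylor}
|\langle\D,g\rangle|\lesssim\mathsf P\sum_{1\le k<k_0}|g^{(k)}(0)|+\mathsf F\sup_{[-3,3]}|g^{(k_0)}| .
\end{equation}
To see this, subtract the Taylor polynomial of degree $k_0-1$, whose constant term is annihilated by $\D$. Multiply the remainder by a cutoff equal to $1$ on $[-2,2]$. The Sobolev norm of order $\gamma\le k_0$ of the product is $O(\sup|g^{(k_0)}|)$.

Apply \eqref{eq:taylor} to $g(u)=f(z-\eps u)$. A set $\mathcal Z$ of outputs for which $g$ is smooth contributes at most a constant times
\[
\mathsf P^2\sum_{1\le k<k_0}\eps^{2k}I_k+\mathsf F^2\eps^{2k_0}I_{k_0},\qquad I_k=\int_{\mathcal Z}\frac{\sup_{|u|\le3}|f^{(k)}(z-\eps u)|^2}{\inf_{|u|\le2}f(z-\eps u)}\,dz .
\]

\emph{Edge noise.} Let $\mathcal Z$ consist of the points of the support at distance more than $4\eps$ from its endpoints. By the form of $f$ and Assumption~\ref{as:tails}, $I_k\lesssim1+\int_{4\eps}^1z^{\gamma-1-2k}dz$. Hence $\eps^{2k}I_k\lesssim L\eps^\kappa$ for $k\ge1$. Since $2k_0>\gamma$, also $\eps^{2k_0}I_{k_0}\lesssim\eps^\gamma=\eps^{2\gamma-\nu}$.

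\emph{Cusp noise.} For $\mathcal Z=\mathcal T$ we have $I_k\lesssim1$, which suffices. For $|z|\le y_0$ the denominator is bounded below. By Plancherel's identity these outputs contribute at most
\[
C\eps^{-1}\int|\hat\D(\omega)|^2(1+|\omega|/\eps)^{-2\gamma}d\omega .
\]
The part $|\omega|\ge1$ is $O(\eps^{2\gamma-1}\mathsf F^2)$. For $|\omega|\le1$, \eqref{eq:taylor} gives $|\hat\D(\omega)|\lesssim|\omega|\mathsf P+|\omega|^{k_0}\mathsf F$. The proof ends with the bounds
\[
\eps^{-1}\int_0^1\frac{\omega^2\,d\omega}{(1+\omega/\eps)^{2\gamma}}\lesssim L\eps^\kappa,\qquad \eps^{-1}\int_0^1\frac{\omega^{2k_0}\,d\omega}{(1+\omega/\eps)^{2\gamma}}\le\eps^{2\gamma-1}.\qquad\qed
\]

\section{Proof of Proposition~\ref{prop:upper}}

Put $s_i=2i\Delta/h^2$, which lies in $[0,1]$ for $i<m$. Note that $m\asymp m_h$, $N\asymp n/m_h$, $N\ell\asymp T$ and $(Jh)^2\le\ell\le1$. For a path kernel $\Phi$ define
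\[
\bar\mu=\frac1N\sum_{l<N}\sum_{k=1}^Ja_k\Phi_{kh}(l\ell).
\]
Proposition~\ref{prop:path} and the choice of the $a_k$ give
\begin{equation}\label{eq:signal}
\E|\bar\mu-\mu(0)|^2\lessapprox h^{2\alpha}+\frac1T+\frac{m_h}{nh^d}.
\end{equation}
The last term equals $h^{2-d}/T$ for $h\ge r$, and it is at most $V(h)$ for $h<r$. It remains to bound $\hat\mu_h-\bar\mu$ for a suitable $\Phi$.

\subsection{Pre-averaging}
For $h\ge\bar r$ we have $\tau/(h\sqrt m)\lesssim1$, so every moment of $\zeta_k$ is bounded. Let $\tilde K(u)=\E K(u+\sum_k\zeta_k/k)$. Then $\Phi(\x)=\prod_j\tilde K(m^{-1}\sum_i\x^j_{s_i})$ is a path kernel with uniform constants, and $\E[\hat\mu_h\mid X]=\bar\mu$.

Given $X$, the blocks are independent. Since $0\le K_k\le\|K\|_\infty$, the conditional second moment of block $l$ is $O(h^{-d}\sum_k\Phi_{kh}(l\ell))$. Therefore $\E|\hat\mu_h-\bar\mu|^2\lesssim1/(Nh^d)$.

\subsection{Gated deconvolution}
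Take the path kernel $\Phi(\x)=\prod_j\big(m^{-1}\sum_iK(\x^j_{s_i})\big)$. Since $R\ge r$, we have $M\Delta\lesssim L^2r^2$. So block $l$ and its gate use a time window of length $O(L^2(r\vee h)^2)$ starting at $l\ell$. This window lies in $[0,T]$.

Let $\mathcal H$ be generated by $X$ and the noise variables with odd indices. Use \eqref{eq:osc}, the exponential moment of $\mu$, and Lemma~\ref{lem:gate} conditionally on $X$. They give an event $\Gamma\in\mathcal H$, whose complement has negligible probability, on which the following hold for all $l$:
\begin{itemize}
\item $|X_t-X_{l\ell}|\le R/4$ throughout the window;
\item $|X_t-X_{l\ell}|\le L^2h$ for $0\le t-l\ell\le(Jh)^2$;
\item $\1\{|X_{l\ell}|\le R/2\}\le\Psi_l\le\1\{|X_{l\ell}|\le4R\}$.
\end{itemize}
Both $\hat\mu_h$ and $\bar\mu$ are bounded by $n^C$, so $\Gamma^c$ contributes a negligible amount.

Work on $\Gamma$. If $\Psi_l=0$, some coordinate of $X$ stays larger than $R/4>Jh$ in absolute value, so $\Phi_{kh}(l\ell)=0$ for all $k$. If $\Psi_l=1$, Lemma~\ref{lem:inv} applies with $\eps=5R/\tau$. Hence $\E[\hat\mu_h\mid\mathcal H]=\bar\mu$.

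Given $\mathcal H$, distinct blocks and distinct coordinates are independent. If $\Psi_l=1$, the $j$th average in \eqref{eq:gated} has conditional second moment at most a constant times
\[
\1\{|X^j_{l\ell}|\le2L^2h\}+\varsigma^2\1\{|X^j_{l\ell}|\le4R\},\qquad \varsigma^2=\frac1m\Big(\frac h\tau\Big)^{1-2\gamma}\Big(\frac R\tau\Big)^{\nu-1}.
\]
As $\mu$ is bounded,
\[
\E\big[\1_\Gamma|\hat\mu_h-\bar\mu|^2\big]\lesssim\frac{(L^2h+\varsigma^2R)^d}{Nh^{2d}}\lessapprox\frac{m_h}{nh^d}\Big(1+\frac1{m_h}\Big(\frac{r\vee h}\tau\Big)^\nu\Big(\frac\tau h\Big)^{2\gamma}\Big)^d .
\]
For $h<r$ the right side is $O(V(h))$. If $r\le h<\bar r$, then $\kappa=2\gamma-\nu$, and the second term in the bracket equals $(r/h)^{2+\kappa}\le1$. \qed

\section{Proof of Proposition~\ref{prop:lower}}

\subsection{The two hypotheses}\label{sec:hyp}
Take $\sigma=I_d$. Fix a smooth function $V_0$ that vanishes on $Q_4$ and equals $-\langle x,x\rangle$ outside $Q_5$. For a small smooth function $v^\circ$ supported in $Q_1$, put $b_\pm=\nabla(V_0\pm v^\circ)$. The invariant densities $\mu_\pm$ are proportional to $e^{2V_0\pm2v^\circ}$.

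Each density proportional to $e^{2V_0+2tv^\circ}$, $|t|\le1$, gives $Q_1$ mass at most $1/2$. So the logarithms of the two normalizing constants differ by at most $2\|v^\circ\|_\infty$. Consequently
\begin{equation}\label{eq:sep}
\mu_+(0)-\mu_-(0)\gtrsim v^\circ(0)\qquad\text{if }v^\circ(0)=\|v^\circ\|_\infty .
\end{equation}

Put
\[
\delta=h^\alpha,\qquad \lambda=h/r\le L^{-5},\qquad w=\lambda L^2,\qquad \bar w=\lambda L^4,\qquad t_1=Lw^2 .
\]
Let $\chi_0$ be a smooth cutoff with $\1_{[-1,1]}\le\chi_0\le\1_{[-2,2]}$. Take $v^\circ(x)=v(x/r)$, where
\begin{equation}\label{eq:v}
v(x)=\delta\prod_{j=1}^d\chi_0(x^j/\bar w)\,e^{-(x^j)^2/(2w^2)}\cos(x^j/\lambda).
\end{equation}
The derivatives of $v^\circ$ of order $k$ are $O(h^{\alpha-k})$, so both hypotheses lie in $\Sigma_{\rm rev}$. By \eqref{eq:sep} and the two-point method \cite[Chapter 2]{Ts}, it suffices to show that the total variation distance between the two laws of the data tends to $0$.

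For the rest of this appendix, space is measured in units of $r$ and time in units of $r^2$. The horizon becomes $T'=T/r^2$. With $\eps=r/\tau$, the step becomes $\Delta'=\Delta/r^2=\eps^\kappa$, and the observations become $\eps X_{i\Delta'}+\xi_i$. On $Q_2$ the drift is $\pm\nabla v$, and $v$ is supported in $Q_{2\bar w}$. Writing $\nabla^2$ for the Laplacian and using $\alpha\ge2$, we have
\begin{equation}\label{eq:small}
|\nabla^2v|+\langle\nabla v,\nabla v\rangle\lesssim\delta\lambda^{-2}\le r^2\le n^{-\eta/2}.
\end{equation}

\subsection{Reduction to one excursion}
The event $X_0\in Q_1$ has probability $O(r^d)$. We condition on its complement, after which the two initial laws coincide.

An \emph{excursion} starts when $X$ hits $Q_1$ and ends when it next hits $\partial Q_2$. If an excursion is in progress at time $T'$, we continue observing until it ends. We reveal the \emph{skeleton}, which is the path outside the excursions, including their starting and ending times and positions. Observations made outside the excursions can be simulated from the skeleton. Each coordinate of a remaining observation is an output of the channel $u\mapsto\eps u+\xi$ with input in $[-2,2]$.

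Replace these outputs, one at a time, by outputs of the question channel. Let $\vartheta$ be a uniform sign that selects the hypothesis. We claim that $\E[\E[\vartheta\mid\text{data}]^2]$ does not decrease at any step. Let $\mathcal O$ consist of the skeleton and all the other outputs, and let $U$ be the current input. Let $\Q$ be the law of $U$ given $\mathcal O$, and put
\[
\D(du)=\E\big[(\vartheta-\E[\vartheta\mid\mathcal O])\1\{U\in du\}\mid\mathcal O\big].
\]
Then $\E\big[\E[\vartheta\mid\mathcal O,\text{output}]^2\mid\mathcal O\big]=\E[\vartheta\mid\mathcal O]^2+\chi(\D,\Q)$. The claim follows from Proposition~\ref{prop:channel}.

The total variation distance equals $\E|\E[\vartheta\mid\text{data}]|$. So the square of the old distance is at most the new distance. By Pinsker's inequality, it is enough to show that the Kullback--Leibler divergence in the new experiment tends to $0$.

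Between excursions the dynamics do not depend on the hypothesis. By the strong Markov property and the chain rule, the divergence is at most $\mathcal K$ times the expected number of excursions. Here $\mathcal K$ is the supremum of the divergence of one excursion over its starting point and time. Given its past, an excursion lasts at least one unit of time with probability at least $c$. The expected time spent in $Q_2$ before $T'+1$ is $O(T'r^d)$. So the expected number of excursions is $O(Tr^{d-2})$.

We shall prove that, up to a negligible term,
\begin{equation}\label{eq:K}
\mathcal K\lessapprox\frac{\delta^2m_h^{d-1}}{\Delta'}\big(\eps^{2\gamma-\nu}\lambda^{2\gamma+1}\big)^d .
\end{equation}
Now $Tr^{d-2}/\Delta'=nr^d$ and $r\eps^{2\gamma-\nu}\lambda^{2\gamma+1}=h(h/\tau)^{2\gamma}(\tau/r)^\nu$. So, up to a negligible term, the total divergence is at most $L^Ch^{2\alpha}/V(h)$. This proves the proposition with $C_1=C+1$.

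\subsection{Resonant times and proof of \eqref{eq:K}}
From now on $\PP$ and $\E$ refer to a Brownian motion $X$ started at time $0$ from a point of $\partial Q_1$. Let $S$ be its hitting time of $\partial Q_2$. Questions are drawn for each coordinate at all points of a shifted grid of step $\Delta'$, and those before $S$ are answered. Let $\cD$ be generated by $S$, $X_S$, the questions and the answers.

The number $N_I$ of questions in a time interval $I$ is binomial with mean $O(L(|I|+\Delta'))$. In particular, for each constant $C$,
\begin{equation}\label{eq:few}
\E\,C^{N_I}=O(1)\qquad\text{if }|I|\le1/L .
\end{equation}

The function $v$ vanishes at $X_0$ and $X_S$. By Girsanov's theorem and It\^o's formula, the two laws of the excursion have densities $e^{\mp A-B}$ relative to $\PP$, where
\[
A=\frac12\int_0^S\nabla^2v(X_s)\,ds,\qquad B=\frac12\int_0^S\langle\nabla v,\nabla v\rangle(X_s)\,ds .
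\]
By \eqref{eq:small}, $|A|+B\lesssim n^{-\eta/2}S$. Also $S$ is $\cD$-measurable and has an exponential tail. Bounding the divergence by the $\chi^2$ divergence gives, up to a negligible term,
\begin{equation}\label{eq:chi}
\mathcal K\lesssim\E\Big[\1\{S\le L^2\}\,\E\big[\sinh(A)e^{-B}\mid\cD\big]^2\Big].
\end{equation}

Call an answer \emph{sharp} in two cases: it answers a Fourier question with $|\omega|>1/\bar w$, or it is a numerical answer $y$ to an edge question with $|y|\le2\bar w$. The likelihood of any other answer, restricted to $[-\bar w,\bar w]$, extends to a holomorphic function bounded by $C$ on the disc of radius $\bar w$. This is clear for signs. For a numerical answer, the likelihood is either zero on this interval or equal to $(\pm(y-u))^{\gamma-1}$ times an analytic factor. For the answer $*$ it follows by integrating this expression.

Call a time $s$ \emph{resonant} if each of the $d$ coordinates has a sharp answer within time $t_1$ of $s$. The set $\cR$ of resonant times is determined by $\cD$. Put
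\[
A_0=\frac12\int_{[0,S]\setminus\cR}\nabla^2v(X_s)\,ds,\qquad \pi_s=\PP(s<S,\ X_s\in Q_{2\bar w}\mid\cD).
\]

\begin{lemma}[Cancellation]\label{lem:cancel}
The quantity $\E\big[\1\{S\le L^2\}\,\big|\E[\sinh(A_0)e^{-B}\mid\cD]\big|\big]$ is negligible.
\end{lemma}

\begin{lemma}[Resonant times]\label{lem:res}
Let $n_s$ be the number of grid points within $t_1$ of $s$. Uniformly in $s$, up to a negligible term,
\[
\E\big[\1\{s\in\cR\}\pi_s^2\big]\lessapprox n_s^d\big(\eps^{2\gamma-\nu}\lambda^{2\gamma+1}\big)^d .
\]
\end{lemma}

These lemmas imply \eqref{eq:K} as follows. On $\{S\le L^2\}$ we have $|\sinh A_0|\le1$ and $|\sinh A-\sinh A_0|\le2|A-A_0|$. Except with negligible probability, there are at most $L^4$ questions before time $L^2+1$, and then $|\cR\cap[0,L^2]|\le2t_1L^4$. Apply \eqref{eq:chi}, Lemma~\ref{lem:cancel}, \eqref{eq:small} and the Cauchy--Schwarz inequality. Up to negligible terms,
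\[
\mathcal K\lesssim\frac{\delta^2}{\lambda^4}\,\E\Big(\int_{\cR\cap[0,L^2]}\pi_s\,ds\Big)^2\lessapprox\frac{\delta^2}{\lambda^2}\int_0^{L^2}\E\big[\1\{s\in\cR\}\pi_s^2\big]\,ds .
\]
Since $\lambda^2/\Delta'=h^2/\Delta$, we have $n_s\lessapprox m_h$. Also $\int_0^{L^2}n_s\,ds\lessapprox\lambda^2/\Delta'$. Lemma~\ref{lem:res} now gives \eqref{eq:K}.

Both lemmas use the following decomposition. A \emph{trapezoid with ramps $t$} is a function $\phi$ on $[0,\infty)$ that equals $1$ on an interval, its plateau, and decreases linearly to $0$ over a time $t$ on each side. For each coordinate $j$,
\begin{equation}\label{eq:split}
X^j=X^{\perp,j}+G^j\phi,\qquad G^j=\frac t2\int\phi'\,dX^j\sim\mathcal N(0,t/2),
\end{equation}
and $G^j$ is independent of $X^{\perp,j}$. This is the orthogonal projection on $\phi$ in the Cameron--Martin space.

\subsection{Proof of Lemma~\ref{lem:cancel}}
\emph{Step 1: reduction to fixed times.} On $\{S\le L^2\}$, both $|A_0|$ and $B$ are at most $n^{-\eta/3}$. For any $q$, a Taylor polynomial of fixed degree therefore approximates $\sinh(A_0)e^{-B}$ to within $n^{-q}$. So it suffices to treat a monomial $A_0^kB^{k'}$ with $k$ odd. Write it as an integral over $s_1,\dots,s_{k+k'}\in[0,L^2]$. Fix these times and put
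\[
\Pi=\prod_{l\le k}\nabla^2v(X_{s_l})\prod_{l>k}\langle\nabla v,\nabla v\rangle(X_{s_l}).
\]
Let $F$ be $\cD$-measurable with $|F|\le1$. Suppose that $F$ vanishes unless $s_1,\dots,s_k\notin\cR$ and all $s_l<S$. We must show that $\E[F\Pi]$ is negligible, uniformly in $F$ and in the times.

\emph{Step 2: an odd cluster.} Split the times into clusters at the gaps longer than $w^2$. Some cluster contains an odd number of $s_1,\dots,s_k$. Let $s$ be one of these, and let $[s_-,s_+]$ be the convex hull of the cluster. If $s_-\le w^2$, then $\Pi=0$ except with negligible probability, because $X$ starts on $\partial Q_1$.

Otherwise let $\phi$ be the trapezoid with plateau $[s_-,s_+]$ and ramps $w^2$. Its support $I$ has length $O(w^2)$, which is less than $t_1$, and contains no time from another cluster. When $s\notin\cR$, some coordinate has no sharp answer in $I$. Splitting $F$ into $d$ terms, we may assume that $F$ vanishes unless this holds for a fixed coordinate $j$. Apply \eqref{eq:split} to that coordinate only, and write $X=X^\perp+G\phi\,\mathbf e_j$.

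\emph{Step 3: localization.} Let
\[
\Gamma=\{|G|\le wL\}\cap\{\textstyle\sup_I|X^\perp|\le\bar w/2\}.
\]
If $|X_s|>wL$, the Gaussian factor in \eqref{eq:v} makes $\Pi$ negligible. Except with negligible probability, $|G|\le wL$ and $X$ oscillates by at most $wL$ on $I$. Since $\bar w=wL^2$, it follows that $\E[|\Pi|\1_{\Gamma^c}]$ is negligible.

On $\Gamma$ the path stays in $Q_{\bar w}$ during $I$. So $(S,X_S)$ is a function of $X^\perp$, and $s<S$ implies that all of $I$ precedes $S$. The only answers whose law depends on $G$ are those of coordinate $j$ at question times $t\in I$. Condition on $X^\perp$ and the questions, and integrate over $G$ first. We get
\begin{equation}\label{eq:contour}
|\E[F\Pi\1_\Gamma]|\le\E\bigg[\1\{\sup_I|X^\perp|\le\bar w/2\}\int\bigg|\int_{-wL}^{wL}\Pi(g)\prod_t\lik_{o_t}\big(X^{\perp,j}_t+g\phi(t)\big)\varphi(g)\,dg\bigg|\,do\bigg].
\end{equation}
Here $\varphi$ is the density of $G$, and $\Pi(g)$ is the value of $\Pi$ when $G=g$. The integral in $o$ runs over the non-sharp values of these answers, and has total mass at most $9^{N_I}$.

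\emph{Step 4: a contour shift.} In \eqref{eq:contour} the cutoffs in $v$ equal $1$ at the times of the cluster. As a function of $g$, each factor of $\Pi$ from the cluster is a finite sum of terms $e^{i\mathsf mg/\lambda}H(g)$, where $H$ is entire and bounded by $C$ on $|\operatorname{Im}g|\le w$. For a Laplacian factor $\mathsf m=\pm1$, and for a gradient factor $\mathsf m\in\{0,\pm2\}$. The other factors do not depend on $g$. Hence $\Pi(g)$ is a finite sum of such terms with $\mathsf m$ odd.

The likelihoods are holomorphic on the rectangle $|\operatorname{Re}g|\le wL$, $|\operatorname{Im}g|\le w$, and their product is at most $C^{N_I}$ there. For each term, move the contour to $\operatorname{Im}g=w\operatorname{sign}(\mathsf m)$. On the new horizontal side, $|e^{i\mathsf mg/\lambda}|\le e^{-w/\lambda}=e^{-L^2}$ and $\int|\varphi|\lesssim1$. On the vertical sides, $|e^{i\mathsf mg/\lambda}|\le1$ and $|\varphi|\lesssim w^{-1}e^{-L^2}$. So \eqref{eq:contour} is $O(e^{-L^2}\E C^{N_I})$, which is negligible by \eqref{eq:few}. \qed

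\subsection{Proof of Lemma~\ref{lem:res}}
\emph{Step 1: designated answers.} Put $t_0=L^{-3}$. If $s\le2t_0$, then $\PP(X_s\in Q_{2\bar w})$ is negligible. So assume $s>2t_0$.

For each coordinate $j$, designate a grid time within $t_1$ of $s$ and a kind of question, Fourier or edge. Put $\nu_j=1$ in the first case and $\nu_j=\gamma$ in the second. Let $E\in\cD$ be the event that the $d$ designated answers are sharp and of the designated kinds. There are at most $(2n_s)^d$ choices, and their events cover $\{s\in\cR\}$. It suffices to show that, up to a negligible term,
\begin{equation}\label{eq:goal}
\E[\1_E\pi_s^2]\lessapprox(\eps^{2\gamma-\nu}\bar w^{2\gamma+1})^d .
\end{equation}

Let $\phi$ be the trapezoid with plateau $[s-t_1,s+t_1]$ and ramps $t_0$, and let $I$ be its support. Apply \eqref{eq:split} to all coordinates, so that $X=X^\perp+G\phi$ with $G\in\R^d$. Let $\zeta_j$ be the minimum of $t_0$ and of the distances $|y-X^j_t|$, taken over the non-designated numerical answers $y$ of coordinate $j$ at times $t\in I$.

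Let $U$ be the indicator of the event on which all of the following hold:
\begin{itemize}
\item $s<S$ and $X_s\in Q_{2\bar w}$;
\item $\sup_I|X^\perp|\le1/2$, $|G|\le1/4$, and $|X_t-X_s|\le\bar w$ on the plateau;
\item $\zeta_j\ge e^{-L^2}$ for all $j$.
\end{itemize}
An edge answer falls within distance $z$ of its input with probability $O(z^\gamma)$. With Gaussian tail bounds, this shows that the first condition implies the others except with negligible probability. So in \eqref{eq:goal} we may replace $\pi_s$ by $\E[U\mid\cD]$.

\emph{Step 2: revealing more.} Let $\Gamma=\{s<S,\ \sup_I|X^\perp|\le1/2,\ |G|\le1/2\}$. Let $\cD'$ be generated by $\cD$, $X^\perp$ and $\Gamma$. On $\Gamma$ the path stays in $Q_1$ during $I$, so $(S,X_S)$ is a function of $X^\perp$. Hence, on $\Gamma$, the conditional density of $G$ given $\cD'$ is
\[
\mathsf p(g)\ \propto\ \1\{|g|\le1/2\}\,e^{-\langle g,g\rangle/t_0}\prod_{j,t}\lik_{o_{j,t}}\big(X^{\perp,j}_t+g^j\phi(t)\big),
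\]
where the product runs over the questions in $I$. Given $\cD'$, the variable $U$ is a function of $G$ that vanishes outside a cube of side $4\bar w$. The Jensen and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:cs}
\E\big[\1_E\E[U\mid\cD]^2\big]\le\E\big[\1_E\E[U\mid\cD']^2\big]\le(4\bar w)^d\,\E[\1_EU\mathsf p(G)].
\end{equation}

\emph{Step 3: the conditional density.} Work on $E\cap\{U=1\}$. Consider the points $g$ with $|g^j-G^j|\le\zeta_j/2$ for all $j$. They satisfy $|g|\le1/2$. At such points the Gaussian factor is at least $c$ times its value at $G$, since $\zeta_j\le t_0$. The same holds for the likelihood of a sign or of $*$, which lies in $[1/4,1]$. It also holds for a non-designated numerical answer, whose likelihood is comparable to $|y-u|^{\gamma-1}$ on the side where it is positive.

It remains to treat a designated edge answer in coordinate $j$. It has $|y|\le2\bar w$ and its input lies in $[-3\bar w,3\bar w]$. So its likelihood at $G$ is $O(\bar w^{\gamma-1})$. Its likelihood is at least $c\zeta_j^{\gamma-1}$ when $g^j$ moves the input away from $y$ by an amount between $\zeta_j/4$ and $\zeta_j/2$.

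Integrating over these points $g$ bounds the normalizing constant of $\mathsf p$ from below. This gives
\begin{equation}\label{eq:dens}
\mathsf p(G)\le C^{N_I+1}\prod_j\bar w^{\nu_j-1}\zeta_j^{-\nu_j}.
\end{equation}

\emph{Step 4: integration.} Given $X$ and the questions, the answers are independent. The bound $O(z^\gamma)$ of Step 1 and $\nu_j\le\gamma$ give
\[
\E\big[\zeta_j^{-\nu_j}\1\{\zeta_j\ge e^{-L^2}\}\mid X,\text{questions}\big]\lesssim t_0^{-\gamma}+N_IL^2 .
\]
By \eqref{eq:few}, the non-designated questions and answers therefore contribute a factor at most $L^C$ to the expectation of \eqref{eq:dens} given $X$.

Given $X$, the designated questions and answers are independent of the others. Suppose that their inputs lie in $[-3\bar w,3\bar w]$. A sharp Fourier answer then has probability $O(\eps^{2\gamma-\nu}\bar w^{2\gamma-1})$, and a sharp edge answer has probability $O(\eps^\gamma\bar w^\gamma)$. Both bounds equal $O(\eps^{2\gamma-\nu}\bar w^{2\gamma-\nu_j})$.

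Finally $\PP(X_s\in Q_{2\bar w})\lesssim\bar w^d$ uniformly in $s$, because $X$ starts on $\partial Q_1$. Substituting in \eqref{eq:cs},
\[
\E\big[\1_E\E[U\mid\cD]^2\big]\lessapprox\bar w^{2d}\prod_j\bar w^{\nu_j-1}\eps^{2\gamma-\nu}\bar w^{2\gamma-\nu_j}=(\eps^{2\gamma-\nu}\bar w^{2\gamma+1})^d .
\]
This is \eqref{eq:goal}. \qed

\section{Proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:drift}}

\subsection{Proof of Theorem~\ref{th:main}}
For $\gamma<\infty$, the definition \eqref{eq:V} gives
\begin{equation}\label{eq:balance}
\frac{h^{2\alpha}}{V(h)}=\max\Big\{\Big(\frac h{h_1}\Big)^{2\alpha+(2\gamma+1)d},\Big(\frac h{h_2}\Big)^{2\alpha+(2\gamma+3)d-2}\Big\}.
\end{equation}
By \eqref{eq:regime}, each of $r,h_0,h_1,h_2$ is at least $n^{-1/2}$.

\emph{Upper bound.} If $T<L$, the estimator $0$ suffices. Otherwise $h_*\to0$, and we apply Proposition~\ref{prop:upper} with $h=h_*$. Since $h_*\ge h_0$, we have $h_*^{2-d}/T\le h_*^{2\alpha}$. If $h_*<r$, then $h_*\ge\min(h_1,h_2)$, so $V(h_*)\le h_*^{2\alpha}$ by \eqref{eq:balance}. In all cases the risk is at most $L^C(T^{-1}+h_*^{2\alpha})$.

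\emph{Noise-free lower bounds.} These are known \cite{AG1}; we recall the argument for our class. Fix a smooth $\psi$ supported in $Q_1$ with $\psi(0)=\|\psi\|_\infty=1$. In Section~\ref{sec:hyp} take $v^\circ=c\delta\psi(\cdot/h)$, with $(h,\delta)=(1,T^{-1/2})$ or $(h,\delta)=(h_0,h_0^\alpha)$. By Girsanov's theorem, the divergence between the laws of the whole path on $[0,T]$ is at most $Cc^2\delta^2(1+Th^{d-2})\le2Cc^2$. For small $c$, \eqref{eq:sep} gives $\mathfrak R_n\gtrsim T^{-1}+h_0^{2\alpha}$.

\emph{Lower bound due to the noise.} For cusp or edge noise take $h=\min(r,h_1,h_2)L^{-C_1-5}$. By \eqref{eq:balance}, Proposition~\ref{prop:lower} applies and gives $\mathfrak R_n\gtrsim h^{2\alpha}$.

Smooth noise satisfies the hypothesis of Proposition~\ref{prop:lower} for every finite $\gamma\ge2$, with $\nu=1$ and the same $r$. Since $\tau/r\ge n^{\eta/4}$ and $m_r\le n$, a large fixed $\gamma$ gives $V(r)\ge1$. Then $\min(h_1,h_2)\ge r$ for this $\gamma$, and the same argument applies. \qed

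\subsection{Proof of Corollary~\ref{cor:drift}}
For $d\ge2$ the rate in Theorem~\ref{th:main} is $h_*^{2\alpha}$. We may assume $T\ge L$. The upper bound holds uniformly at all points of $Q_{1/2}$, since only the cutoff in the proof of Proposition~\ref{prop:path} has to be changed. Estimate $\mu$ at the points $kh_*\mathbf e_j$, $0\le k<J$. A difference formula that is exact on polynomials of degree less than $J$ then estimates $\nabla\mu(0)$ with risk at most $L^Ch_*^{2\alpha-2}$. On $\Sigma_{\rm rev}$ we have $b=\nabla\mu/(2\mu)$ and $\mu(0)\ge c$. The ratio estimator with denominator $2\max(\hat\mu_{h_*},c)$ gives the upper bound.

For the lower bound, replace the first cosine in \eqref{eq:v} by a sine, and choose $\psi$ with $\nabla\psi(0)\ne0$. The bounds on the divergences are unchanged. The two drifts now differ at the origin by at least $ch^{\alpha-1}$, both for $h=h_0$ and for $h=\min(r,h_1,h_2)L^{-C_1-5}$. \qed

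\end{document}
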